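\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{thm}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\providecommand{\abs}[1]{\left\lvert #1\right\rvert}

\title[Unbiased vectors in dimension six]{Complex Hadamard matrices of order six have finitely many unbiased vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, up to phase, at most $252$ vectors are unbiased to any given pair of mutually unbiased bases of $\C^6$. The complexified problem is an intersection of two holomorphic lagrangians. We show that no part of this intersection can escape to infinity, and we count its points exactly. Finiteness also holds for a general member of the Fourier family when the order is a product of two distinct primes, but it fails for a Hadamard matrix of order seven.
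\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper counts the vectors that are unbiased to two mutually unbiased bases. A complex Hadamard matrix of order $n$ is an $n\times n$ matrix $H$ whose entries have modulus $1$ and which satisfies $HH^*=nI$. An unbiased vector of $H$ is a solution $x\in\C^n$ of
\begin{equation}\label{unbiased}
\abs{x_j}=1,\qquad \abs{(Hx)_k}=\sqrt n\qquad\text{for all }j,k,
\end{equation}
considered up to an overall phase. After a unitary change of coordinates, any pair of mutually unbiased bases consists of the standard basis and the columns of $H^*/\sqrt n$ for some such $H$. The vectors $x/\sqrt n$ are then the candidates for membership of a third basis unbiased to both.

The system (\ref{unbiased}) has as many independent equations as unknowns, yet it can have a continuum of solutions, as it does in order $4$. In order $6$, computer calculations have found finitely many solutions for thousands of individual matrices. We show that this happens for every matrix. The following is part of Theorem \ref{six}.

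\begin{thm}
A complex Hadamard matrix of order $6$ has at most $252$ unbiased vectors.
\end{thm}

In particular, a pair of mutually unbiased bases of $\C^6$ extends to a triple in only finitely many ways. The proof uses neither a computer nor any classification of Hadamard matrices.

In Section \ref{history}, we recall what was known about unbiased vectors. In Section \ref{lagrangian section}, we complexify (\ref{unbiased}), obtaining the intersection of a linear lagrangian with a lagrangian algebraic torus. In Section \ref{infinity section}, we follow an arc in this intersection to infinity. Its leading terms produce a pair of vectors with complementary supports, which we call a splitting, and this splitting must have total weight zero. When no such splitting exists, the intersection is finite and its length is an Euler characteristic. This criterion belongs to the theory of hyperplane arrangements, and we include a short proof of the form we need.

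Section \ref{six section} contains the main step, Proposition \ref{no splitting}: a Hadamard matrix of order $6$ has no splitting of weight zero, however many of its minors vanish. We then compute the exact number of complex solutions in several cases.

Finally, Section \ref{other section} treats other orders. Theorem \ref{pq} shows that a general member of the Fourier family of order $pq$ has finitely many unbiased vectors when $p$ and $q$ are distinct primes, and that its solution set has dimension exactly $p-1$ when $p=q$. Example \ref{seven} exhibits a circle of unbiased vectors in order $7$. So the theorem above does not extend to all square-free orders, or even to all prime orders.

\subsection{Unbiased vectors and cyclic roots}\label{history}

\

Equation (\ref{unbiased}) describes the intersection of the Clifford torus in $\C P^{n-1}$ with a unitary translate of itself. The Clifford torus cannot be displaced by a hamiltonian isotopy \cite{BEP,Cho}, so unbiased vectors always exist; see \cite{IW,AB}. This argument gives no upper bound on their number.

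\begin{example}
Let $\zeta_n=e^{2\pi i/n}$. The Fourier matrix $F_n=(\zeta_n^{jk})$ is a complex Hadamard matrix. Its unbiased vectors are called bi-unimodular sequences, and the complexification of (\ref{unbiased}) is equivalent to the system of cyclic $n$-roots. Backelin \cite{Backelin} found an $(m-1)$-dimensional family of solutions whenever $m^2$ divides $n$, and Bj\"orck and Saffari \cite{BS} conjectured that there are finitely many bi-unimodular sequences when $n$ is square-free. For $p$ prime, Haagerup \cite{Haagerup} proved that there are $\binom{2p-2}{p-1}$ cyclic $p$-roots, counted with multiplicity. His proof is a properness argument resting on Chebotarev's theorem that no minor of $F_p$ vanishes. For $n=6$, where many minors vanish, a computer calculation gives $156$ cyclic roots, of which $48$ are unbiased vectors \cite{BF,Grassl}.
\end{example}

Order $6$ has received particular attention because it is the first order that is not a prime power; see the survey \cite{MW}. Brierley and Weigert \cite{BW} computed the unbiased vectors of several thousand Hadamard matrices of order $6$, and found between $48$ and $120$ in each case. Related computations appear in \cite{JMMSW,Goyeneche}. However, the Hadamard matrices of order $6$ include a four-parameter family \cite{Szollosi,BZ}, and finiteness at sampled or generic points of a family says nothing about its special members. To our knowledge, finiteness for all Hadamard matrices of order $6$ was not previously established.

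\section{Unbiased vectors as a lagrangian intersection}\label{lagrangian section}

In this section and the next, $n\geq 2$ and $U$ is an invertible $n\times n$ complex matrix with no zero entries. Let $E$ be the disjoint union of the set of columns and the set of rows of $U$, so $\C^E=\C^n\oplus\C^n$. We use the bilinear pairing $\langle\ell,m\rangle=\sum_e\ell_em_e$ on $\C^E$. The graph of $U$ and its annihilator are
\[L=\{(x,Ux)\},\qquad L^\perp=\{(y,-U^{-T}y)\},\]
where $U^{-T}$ is the inverse transpose of $U$. We use $x$ and $y$ as coordinates on $L$ and $L^\perp$. The subspace $L\times L^\perp$ of $\C^E\times\C^E$ is lagrangian for the holomorphic symplectic form $\sum_e d\ell_e\wedge dm_e$.

\begin{defn}[Weight]
For $w\in\C^E$ and $S\subset E$, write $w(S)=\sum_{e\in S}w_e$. A weight is a vector $w\in(\C^*)^E$ with $w(E)=0$. The standard weight is $+1$ on each column and $-1$ on each row.
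\end{defn}

Each weight determines a lagrangian algebraic torus
\[\Lambda_w=\{(\ell,m):\ \ell_em_e=w_e\text{ for all }e\in E\}.\]
Both of our lagrangians are preserved by the $\C^*$-action $(\ell,m)\mapsto(s\ell,s^{-1}m)$. We remove this symmetry by setting $x_1=1$.

\begin{defn}[Intersection scheme]
Let $Z_U(w)$ be the scheme-theoretic intersection
\[Z_U(w)=(L\times L^\perp)\cap\Lambda_w\cap\{x_1=1\}.\]
For a complex Hadamard matrix $H$ of order $n$, let $Z_H$ be this scheme for $U=H/\sqrt n$ and the standard weight.
\end{defn}

\begin{lemma}\label{real points}
The unbiased vectors of $H$ correspond bijectively to the points of $Z_H$ with $y=\bar x$.
\end{lemma}

\begin{proof}
As $U=H/\sqrt n$ is unitary, $U^{-T}=\bar U$. The equations of $Z_H$ are therefore
\[x_1=1,\qquad x_jy_j=1,\qquad (Hx)_k(\bar Hy)_k=n.\]
When $y=\bar x$, these are the equations (\ref{unbiased}) together with a choice of phase.
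\end{proof}

The coordinates $\ell_e$ are $2n$ pairwise non-proportional linear forms on $L$. Let $M_U\subset\mathbb P(L)$ be the complement of the hyperplanes they define. We identify $M_U$ with an open subset of the affine space $\{x_1=1\}\subset L$.

\begin{lemma}\label{critical}
The scheme $Z_U(w)$ is isomorphic to the zero scheme in $M_U$ of the logarithmic form
\[\alpha_w=\sum_e w_e\frac{d\ell_e}{\ell_e}.\]
\end{lemma}

\begin{proof}
On $\Lambda_w$, each $\ell_e$ is invertible and $m_e=w_e/\ell_e$. The condition $m\in L^\perp$ then says that $\alpha_w$, as a form on $L$, vanishes at $\ell$. Since $w(E)=0$, this form annihilates the Euler vector field, which is transverse to $\{x_1=1\}$. So it is equivalent to ask that the restriction of $\alpha_w$ to $\{x_1=1\}$ vanish.
\end{proof}

\begin{example}[The Fourier family]\label{Fourier family}
Let $p$ and $q$ be primes, and index coordinates by $\Z_p\times\Z_q$. Given an invertible diagonal matrix $D$ with entries $d_{il}$, define
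\[H_D=(F_p\otimes I)\,D\,(I\otimes F_q),\qquad\text{so that}\qquad (H_D)_{(k,l),(i,j)}=\zeta_p^{ki}\,d_{il}\,\zeta_q^{lj}.\]
When every $d_{il}$ has modulus $1$, this is a complex Hadamard matrix \cite{Dita}. Up to permuting rows and columns, it is $F_{pq}$ when $d_{il}=\zeta_{pq}^{il}$ for $0\leq i<p$ and $0\leq l<q$. If $p\neq q$, the same is true when $D=I$.
\end{example}

\section{Intersections at infinity}\label{infinity section}

The scheme $Z_U(w)$ is affine, so any curve in it must go to infinity. In this section we describe how that can happen.

\begin{defn}[Splitting]
A splitting of $U$ is a subset $S\subset E$ such that $S$ is the support of a nonzero vector in $L$, and $E\setminus S$ is the support of a nonzero vector in $L^\perp$. It is balanced for $w$ if $w(S)=0$.
\end{defn}

We write $S=A\sqcup B$, where $A$ is a set of columns and $B$ is a set of rows. For the standard weight, $S$ is balanced exactly when $\abs A=\abs B$.

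\begin{lemma}\label{arc}
Let $\ell\in L\otimes\C((t))$ and $m\in L^\perp\otimes\C((t))$. Suppose that each product $\ell_em_e$ is a power series with nonzero constant term $w_e$. For an integer $c$, let
\[S=\{e\in E:\ \ord\ell_e\leq c\}.\]
If $S$ is neither empty nor all of $E$, then $S$ is a splitting, and it is balanced for $w$.
\end{lemma}

\begin{proof}
Expand $\ell=\sum_i\ell^{(i)}t^i$ and $m=\sum_im^{(i)}t^i$, with $\ell^{(i)}\in L$ and $m^{(i)}\in L^\perp$. The supports of the vectors $\ell^{(i)}$ with $i\leq c$ have union $S$, so a general linear combination of them has support $S$. As $\ord m_e=-\ord\ell_e$, the supports of the vectors $m^{(i)}$ with $i<-c$ have union $E\setminus S$, and a general linear combination of them has support $E\setminus S$. So $S$ is a splitting.

Now consider the truncation $\ell'=\sum_{i\leq c}\ell^{(i)}t^i$, which still lies in $L\otimes\C((t))$. For $e\notin S$ we have $\ell'_e=0$, and for $e\in S$ the series $\ell'_e$ and $\ell_e$ have the same leading term. Hence
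\[0=\langle\ell',m\rangle=\sum_{e\in S}\ell'_em_e=w(S)+O(t).\qedhere\]
\end{proof}

\begin{remark}
The form $\alpha_w$ pulls back to zero on any curve in $Z_U(w)$, so its residue $\sum_ew_e\ord\ell_e$ vanishes at every puncture. Lemma \ref{arc} says that this cancellation takes place separately at each order.

In the language of matroids, splittings are the complements of the proper nonempty cyclic flats. Requiring suitable flats to have nonzero weight is the familiar non-resonance condition of \cite{ESV,STV}. See \cite{CDFV} for the relation between resonance and critical points, and \cite{ADH} for the tropical geometry of $L\times L^\perp$. If no minor of $U$ vanishes, then every nonzero vector in $L$ or $L^\perp$ has more than $n$ nonzero entries, and there are no splittings at all. This is the situation in \cite{Haagerup}.
\end{remark}

\subsection{The intersection number}

\

For $X\subset E$, let $\rk X$ be the dimension of the span of the linear forms $\ell_e$ on $L$ with $e\in X$.

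\begin{defn}[Beta invariant]
Following Crapo \cite{Crapo}, define
\begin{equation}\label{beta}
\beta(U)=(-1)^n\sum_{X\subset E}(-1)^{\abs X}\rk X.
\end{equation}
\end{defn}

The hyperplanes indexed by $X$ meet in a projective space of Euler characteristic $n-\rk X$. So inclusion-exclusion gives
\[\beta(U)=(-1)^{n-1}\chi(M_U).\]
This number depends only on which minors of $U$ vanish. If none vanish, it equals $\binom{2n-2}{n-1}$.

We use the following theorem, conjectured by Varchenko and proved in \cite{OT,Silvotti}. Let $M$ be the complement of an essential arrangement of affine hyperplanes $\{f_e=0\}$ in $\C^d$. Then, for general complex numbers $w_e$, the form $\sum_ew_e\,df_e/f_e$ has exactly $(-1)^d\chi(M)$ zeros in $M$, all of them nondegenerate.

\begin{prop}\label{count}
If no splitting of $U$ is balanced for the weight $w$, then $Z_U(w)$ is a finite scheme of length $\beta(U)$, and
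\[\beta(U)\leq\binom{2n-2}{n-1}.\]
\end{prop}

\begin{proof}
Let $W$ be the set of weights for which no splitting is balanced. This is a Zariski open subset of a hyperplane in $\C^E$, so it is smooth and irreducible of dimension $2n-1$. The formula $\mu(\ell,m)=(\ell_em_e)_{e\in E}$ defines a map to that hyperplane from the $(2n-1)$-dimensional affine space $(L\times L^\perp)\cap\{x_1=1\}$. Let $\mathcal Z=\mu^{-1}(W)$. The fibre of $\mu:\mathcal Z\longrightarrow W$ over $w$ is $Z_U(w)$.

We check that this map is proper, using the valuative criterion. Let $(\ell,m)$ be a $\C((t))$-point of $\mathcal Z$ whose image extends to a $\C[[t]]$-point of $W$. If the orders of the $\ell_e$ were not all equal, Lemma \ref{arc} would give a balanced splitting for a weight in $W$. So they are all equal, and they are zero because $x_1=1$. The $m_e$ then also have order zero, and our point extends over $t=0$.

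Being proper and affine, $\mu:\mathcal Z\longrightarrow W$ is finite. A finite map between smooth varieties of the same dimension is flat, so all its fibres have the same length. By Lemma \ref{critical} and the theorem quoted above, a general fibre has length $\beta(U)$.

For the inequality, consider the subscheme of $\mathbb P(L)\times\mathbb P(L^\perp)$ where $(\ell_em_e)_e$ is a multiple of $w$. It is cut out by $2n-2$ equations of bidegree $(1,1)$, and $Z_U(w)$ is the open part where the multiple is nonzero. The line bundle $\mathcal O(1,1)$ is globally generated, so the total length of the isolated solutions is at most its top self-intersection \cite[Chapter 12]{Fulton}, which is $\binom{2n-2}{n-1}$.
\end{proof}

\section{Hadamard matrices of order six}\label{six section}

From now on, $H$ is a complex Hadamard matrix of order $n$, and balanced means balanced for the standard weight. We write $H[B,A]$ for the submatrix with rows $B$ and columns $A$, and $A^c$, $B^c$ for the complementary sets of columns and rows.

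Since $U^{-T}=\bar U$, we can put $g=\bar y$ in the definition of a splitting. Thus $A\sqcup B$ is a splitting exactly when there are nonzero vectors $x$ and $g$ with
\begin{equation}\label{supports}
\supp x=A,\qquad\supp Hx=B,\qquad\supp g=A^c,\qquad\supp Hg=B^c.
\end{equation}
In particular, the complement of a splitting is a splitting.

The next two lemmas are elementary and well known. The first part of Lemma \ref{norms} is the uncertainty principle of Donoho and Stark \cite{DS}.

\begin{lemma}\label{norms}
If $x\neq0$, then $\abs{\supp x}\abs{\supp Hx}\geq n$. If $H[B,A]$ has rank $1$, then $\abs A\abs B\leq n$.
\end{lemma}

\begin{proof}
The squared Hilbert--Schmidt norm of $H[B,A]$ is $\abs A\abs B$. Taking $A=\supp x$ and $B=\supp Hx$ gives $n\|x\|^2=\|Hx\|^2\leq\abs A\abs B\|x\|^2$. For a submatrix of rank $1$, the Hilbert--Schmidt norm equals the operator norm, which is at most $\|H\|=\sqrt n$.
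\end{proof}

\begin{lemma}\label{triangle}
Let $N$ be a $3\times3$ matrix whose entries have modulus $1$. If $Nf=0$ for a vector $f$ with no zero entries, then two rows of $N$ are proportional.
\end{lemma}

\begin{proof}
Rescale each row to the form $(1,s,s')$. Then $f_1+f_2s+f_3s'=0$, so $s$ determines $s'$, and
\[2\operatorname{Re}(\bar f_1f_2s)=\abs{f_3}^2-\abs{f_1}^2-\abs{f_2}^2.\]
As $\bar f_1f_2\neq0$, this confines $s$ to a real line, which meets the unit circle at most twice. So two of the three rescaled rows coincide.
\end{proof}

\begin{prop}\label{no splitting}
A complex Hadamard matrix of order $2$, $3$, $5$ or $6$ has no balanced splitting.
\end{prop}

\begin{proof}
Suppose that $x$ and $g$ satisfy (\ref{supports}) with $\abs A=\abs B=k$. Exchanging $x$ and $g$ if necessary, we may assume that $k\leq n/2$. Lemma \ref{norms} gives $k^2\geq n$. No integer satisfies both inequalities when $n$ is $2$, $3$ or $5$, and when $n=6$ we must have $k=3$.

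In that case, let $N=H[B^c,A]$. The restriction of $x$ to $A$ lies in the kernel of $N$ and has no zero entries. By Lemma \ref{triangle}, two rows of $N$ are proportional.

The vector $h=Hg$ has support exactly $B^c$, and $H^*h=6g$ vanishes on $A$. So the entries of $\bar h$ give a linear relation between the three rows of $N$ in which every coefficient is nonzero. The third row therefore lies in the span of the two proportional rows, and $N$ has rank $1$. This contradicts Lemma \ref{norms}, because $9>6$.
\end{proof}

\begin{thm}\label{six}
For every complex Hadamard matrix $H$ of order $6$, the scheme $Z_H$ is finite, of length $\beta(H)\leq252$. In particular, $H$ has at most $\beta(H)$ unbiased vectors.
\end{thm}

\begin{proof}
Proposition \ref{no splitting} verifies the hypothesis of Proposition \ref{count}, and $\binom{10}5=252$. The last statement follows from Lemma \ref{real points}.
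\end{proof}

\begin{cor}
Given two mutually unbiased bases of $\C^6$, only finitely many orthonormal bases, counted up to the phases of their vectors, are unbiased to both.
\end{cor}

Theorem \ref{six} counts complex solutions exactly. It does not determine how many of them satisfy $y=\bar x$, and we do not claim that $252$ is the best bound for the number of unbiased vectors.

\subsection{Computing the number of solutions}

\

\begin{prop}\label{formula}
Suppose that $H$ has order $6$ and has no $2\times3$ or $3\times2$ submatrix of rank $1$. Let $\nu$ be the number of vanishing $2\times2$ minors of $H$. Then $Z_H$ has length $252-2\nu$.
\end{prop}

\begin{proof}
No $3\times3$ minor vanishes. Indeed, a kernel vector of a $3\times 3$ submatrix has at least two nonzero entries. If it has exactly two, then two columns of the submatrix are proportional. If it has three, then two rows are proportional, by Lemma \ref{triangle}. Both cases are excluded by hypothesis.

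Since $H^{-1}=H^*/6$, Jacobi's identity shows that a minor vanishes if and only if the complementary minor does. So $H$ has exactly $2\nu$ vanishing minors, $\nu$ of size $2$ and $\nu$ of size $4$.

The $6$-element subsets of $E$ have the form $A^c\sqcup B$ with $\abs A=\abs B$, and such a subset is dependent exactly when $\det H[B,A]=0$. We claim that two distinct dependent $6$-element subsets cannot share $5$ elements. If they did, the sizes of the two minors would differ by at most $1$, and hence be equal. After taking complements if necessary, both would have size $2$. They would then share two rows and a column, or two columns and a row, and so produce a forbidden submatrix of rank $1$.

It follows that every subset with at most $5$ elements is independent, and every subset with at least $7$ elements has rank $6$. So $\rk X=\min(\abs X,6)$, except on $2\nu$ subsets of size $6$ and rank $5$. Each of these lowers the sum (\ref{beta}) by $1$ from its value $252$ for a matrix with no vanishing minors.
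\end{proof}

\begin{example}
Tao's Hadamard matrix of order $6$ has cube roots of unity as entries \cite{TaoFuglede}. A vanishing sum of six cube roots of unity uses each root twice. So any two rows are proportional on exactly three disjoint pairs of columns, and similarly for any two columns. Proposition \ref{formula} applies with $\nu=15\cdot3=45$, and $Z_H$ has length $162$. By the computation in \cite{BW}, $90$ of its points are unbiased vectors.
\end{example}

\begin{example}
Proposition \ref{formula} does not apply to the matrices $H_D$ of Example \ref{Fourier family} with $(p,q)=(2,3)$, but we can compute $\chi(M_U)$ directly. Let $u,v\in\C^3$ be the images under $F_3$ of the two halves of $x$. The hyperplanes are given by the entries of $F_3^{-1}u$ and $F_3^{-1}v$, and by the six forms $d_{0l}u_l\pm d_{1l}v_l$.

Apply inclusion-exclusion to these last six forms, inside the complement of the first six. In each term, call the index $l$ linked, null or free according to whether one, both or neither of its two forms is set to zero. A term with $a$ linked indices has sign $(-1)^a$. If no index is linked, the locus is empty or carries a free $\C^*$-action scaling $v$, so it contributes nothing. The other terms are as follows, for $D=I$ and for general $D$.
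\[
\begin{array}{c|c|c|c}
(\text{linked},\text{null},\text{free})&\text{terms}&\text{total, }D=I&\text{total, general }D\\ \hline
(3,0,0)&8&-36&-48\\
(2,1,0)&12&-30&-48\\
(2,0,1)&12&-30&-48\\
(1,2,0)&6&-6&-6\\
(1,1,1)&12&-48&-48\\
(1,0,2)&6&-6&-6
\end{array}
\]
To check the first three rows, call a term special if $D=I$ and all its links have the same sign.
\begin{itemize}
\item In the first row, the locus is the complement of two triangles in $\mathbb P^2$. They coincide for the two special terms, giving $\chi=0$. Otherwise they are in general position, giving $\chi=6$.
\item In the second row, the locus is $\mathbb P^1$ minus $3$ points for the six special terms, and $\mathbb P^1$ minus $6$ points otherwise.
\item In the third row, after discarding a copy of $\C^*$, the linked coordinates map the locus to $\mathbb P^1$. Each fibre is a product of two punctured affine lines. Each factor has three punctures, except over three points of $\mathbb P^1$ where it has two. These two triples of points coincide for the six special terms, giving $\chi=-4+3=-1$. Otherwise they are disjoint, giving $\chi=-16+12=-4$.
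\end{itemize}
In the last three rows, the part where the linked coordinate vanishes contributes nothing. Setting that coordinate to $1$ leaves a product of two isomorphic factors. These are respectively a point, an affine line minus three points, and an affine plane minus three general lines, so $\chi$ is $1$, $4$ and $1$.

So $Z_{H_D}$ has length $204$ for general $D$. For $D=I$ it has length $156$, in agreement with the count of cyclic $6$-roots in \cite{BF}.
\end{example}

\section{Other orders}\label{other section}

\subsection{Products of two primes}

\

We use Chebotarev's theorem in the following form \cite{TaoUncertainty}: if $p$ is prime and $f\in\C^p$ is nonzero, then
\begin{equation}\label{Chebotarev}
\abs{\supp f}+\abs{\supp F_pf}\geq p+1.
\end{equation}
The same holds with $\bar F_p$ in place of $F_p$.

For subsets $A,B\subset\Z_p\times\Z_q$, the rank of $H_D[B^c,A]$ takes its maximum on a nonempty Zariski open set of invertible diagonal matrices $D$. In this section, call $D$ general if its entries have modulus $1$ and all these ranks are maximal. As the compact torus is Zariski dense, the general $D$ form an open dense subset of it, of full measure.

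\begin{lemma}\label{general splitting}
If $D$ is general, then every splitting $A\sqcup B$ of $H_D$ has the form
\[A=I\times\Z_q,\qquad B=\Z_p\times J,\qquad\text{with }0<\abs I<p.\]
\end{lemma}

\begin{proof}
Choose $x$ and $g$ as in (\ref{supports}), and put $h=H_Dg$. Then $x$ lies in the kernel of $H_D[B^c,A]$, and $h$ is orthogonal to its image. The rank of this matrix is constant under small complex changes of $D$, so $x$ extends to a holomorphic family of kernel vectors. Differentiating, we find that the derivative of $H_D[B^c,A]$ in any direction sends $x$ into the image of $H_D[B^c,A]$. Hence
\[h^*(F_p\otimes I)\,D'\,(I\otimes F_q)x=0\qquad\text{for every diagonal matrix }D'.\]
Put $z=(I\otimes F_q)x$ and $z'=(I\otimes F_q)g$. As $h=(F_p\otimes I)Dz'$, the last equation says that $(Dz')^*D'z=0$ for every diagonal $D'$. So $z$ and $z'$ have disjoint supports.

Fix $i\in\Z_p$, and restrict all four vectors $x,g,z,z'$ to $\{i\}\times\Z_q$. The restrictions of $z$ and $z'$ are the images under $F_q$ of those of $x$ and $g$. By disjointness, the four supports have total size at most $2q$. If the restrictions of $x$ and $g$ were both nonzero, (\ref{Chebotarev}) would make this total at least $2q+2$. So $\{i\}\times\Z_q$ is contained in $A$ or in $A^c$, and $A=I\times\Z_q$. Both $A$ and $A^c$ are nonempty, so $0<\abs I<p$.

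The same argument, applied to the restrictions of $Dz$, $Dz'$, $H_Dx$ and $H_Dg$ to $\Z_p\times\{l\}$, shows that $B=\Z_p\times J$.
\end{proof}

\begin{thm}\label{pq}
Let $p$ and $q$ be primes, and let $D$ be general. If $p\neq q$, then $Z_{H_D}$ is finite of length $\beta(H_D)$, so $H_D$ has finitely many unbiased vectors. If $p=q$, then $Z_{H_D}$ has dimension exactly $p-1$.
\end{thm}

\begin{proof}
By Lemma \ref{general splitting}, a balanced splitting would satisfy $q\abs I=p\abs J$ with $0<\abs I<p$. This is impossible when $p\neq q$, so Proposition \ref{count} applies.

Now let $p=q$, and take $x_{00}=1$ as our normalisation. Consider an irreducible curve in $Z_{H_D}$, and any point of its smooth projective model. By Lemmas \ref{arc} and \ref{general splitting}, the order of $x_{ij}$ at this point does not depend on $j$. So each ratio $x_{ij}/x_{i0}$ has no zeros or poles, and is constant on the curve. As $x$ determines $y$, the map
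\[Z_{H_D}\longrightarrow(\C^*)^{p-1},\qquad(x,y)\mapsto(x_{i0})_{i\neq0}\]
contracts no curve. Hence $\dim Z_{H_D}\leq p-1$.

For the reverse inequality we use Backelin's solutions \cite{Backelin}. Given $t_i\in\C^*$ with $t_0=1$, put $x_{ij}=t_i\zeta_p^{-ij}$ and $y_{ij}=x_{ij}^{-1}$. Then
\[(H_Dx)_{kl}=p\,\zeta_p^{kl}d_{ll}t_l,\qquad(\bar H_Dy)_{kl}=p\,\zeta_p^{-kl}d_{ll}^{-1}t_l^{-1}.\]
The product of these is $p^2$, so we have a $(p-1)$-dimensional family in $Z_{H_D}$.
\end{proof}

\begin{remark}
Theorem \ref{pq} does not decide the case of the Fourier matrix itself. For distinct odd primes $p$ and $q$, the matrix $F_p\otimes F_q$ does have a balanced splitting. Take $x$ to be the sum of the indicator functions of $\Z_p\times\{0\}$ and $\{0\}\times\Z_q$, and take $g$ to be the product of the two Legendre symbols. Then (\ref{supports}) holds with $A$ and $B$ both equal to the union of these two subgroups. A balanced splitting is necessary for a curve of solutions to exist, but we do not claim that it is sufficient.
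\end{remark}

\subsection{Failure in order seven}

\

In order $7$, the argument of Proposition \ref{no splitting} leads to a $4\times3$ submatrix. Its rows can form two proportional pairs, and then there is no contradiction. This configuration occurs in a matrix of Petrescu \cite{Petrescu}, where it produces a continuum of solutions.

\begin{example}\label{seven}
Let $\zeta=\zeta_6$, and let $H$ be Petrescu's Hadamard matrix, whose entries are $\zeta$ raised to the following powers.
\[\begin{pmatrix}
0&0&0&0&0&0&0\\
0&1&4&5&3&3&1\\
0&4&1&3&5&3&1\\
0&5&3&1&4&1&3\\
0&3&5&4&1&1&3\\
0&3&3&1&1&4&5\\
0&1&1&3&3&5&4
\end{pmatrix}\]
For $\abs t=1$, let
\[x_t=(\zeta^5,\ t,\ -t,\ t,\ -t,\ 1,\ 1).\]
Using $\zeta^3=-1$ and $\zeta+\zeta^5=1$, we get
\[Hx_t=(2+\zeta^5,\ at,\ -at,\ at,\ -at,\ b,\ b),\qquad a=2+\zeta,\quad b=\zeta^4(1+2\zeta).\]
Every entry has modulus $\sqrt7$. So the vectors $x_t$ form a circle of unbiased vectors, no two of which differ by a phase.
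\end{example}

Tensor products of unbiased vectors are unbiased for the tensor product of the matrices. So Example \ref{seven} and Backelin's solutions give a Hadamard matrix with infinitely many unbiased vectors in every order divisible by $7$ or by the square of a prime. Together with Propositions \ref{count} and \ref{no splitting}, this settles every order below $10$: for $2\leq n\leq9$, all Hadamard matrices of order $n$ have finitely many unbiased vectors if and only if $n\in\{2,3,5,6\}$.

\begin{question}
Is $6$ the largest order in which every complex Hadamard matrix has finitely many unbiased vectors?
\end{question}

\end{document}
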